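\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{pg}[thm]{\!\!}

\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cE{\mathcal E}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cL{\mathcal L}
\def\cO{\mathcal O}\def\cT{\mathcal T}\def\cV{\mathcal V}
\def\fA{\mathfrak A}\def\fF{\mathfrak F}\def\fG{\mathfrak G}
\def\AA{\mathbb A}\def\CC{\mathbb C}\def\FF{\mathbb F}\def\PP{\mathbb P}\def\ZZ{\mathbb Z}
\def\be{\mathbf e}\def\bh{\mathbf h}\def\bp{\mathbf p}\def\bs{\mathbf s}\def\bm{\mathbf m}
\def\mir{E_{\rm mir}}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\GL}{GL}
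\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Sym}{Sym}
\def\PBun{\PP\!\Bun}

\title[Toroidal forms of higher rank]{Toroidal automorphic forms of higher rank for elliptic function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an elliptic function field over $\FF_q$ and $F_n$ its constant field extension of degree $n$. We calculate the period of every unramified cusp form and Eisenstein series for $\PGL_n$ along the torus of $F_n$. This determines the Hecke eigenvalues of all $F_n$-toroidal automorphic forms and extends Lorscheid's theorem from $n=2$ to all $n$. A cusp eigenform is $F_n$-toroidal if and only if $(n,q)=(3,2)$. If $q$ is large in terms of $n$, the only $F_n$-toroidal forms in the unitary spectrum are characters and mirabolic Eisenstein series at the zeros of $\zeta_{F_n}$.

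We also study the condition that all adelic translates of the period vanish. For every global function field and every single anisotropic maximal torus of $\PGL_n$, it defines a finite-dimensional space. For the torus of $F_3$ we determine this space if $q$ is odd and large and the class number is odd. Its dimension is $3(h_3+1)$, where $h_3$ is the order of the $3$-torsion of the class group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
By a formula of Hecke, the period of an Eisenstein series along the torus of a field extension is a multiple of the zeta function of that extension. Zagier (\cite{Za}) proposed to study the space of all automorphic forms whose toroidal periods vanish. Over a function field one can hope to write this space down. Throughout the paper, automorphic forms and Hecke operators are unramified.

For $\PGL_2$ over the function field $F$ of an elliptic curve $X$ over $\FF_q$, the calculation was done by Cornelissen and Lorscheid for class number $1$ (\cite{CL}) and by Lorscheid in general (\cite{L1}). Its core is the description of the forms that are toroidal for one torus, that of the quadratic constant field extension $F_2$. These forms make up a space of dimension $2h_2$, where $h_n$ denotes the order of the $n$-torsion of the class group. The space contains no cusp form, and it is spanned by characters and by (derivatives of) Eisenstein series at the zeros of $\zeta_{F_2}$ (\cite[Thms.\ 7.2 and 7.7]{L1}).

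Little is known about the same question for $\PGL_n$ and the constant field extension $F_n$ of degree $n$. Wielonsky (\cite{Wi}) extended Hecke's formula to the mirabolic Eisenstein series. Over the projective line there are no toroidal forms (\cite{AP}, \cite{AM}). For elliptic curves, Alvarenga, Lorscheid and Pereira (\cite{ALP}) calculated the graphs of the Hecke operators of $\PGL_3$ in order to study periods. They report on Pereira's calculations for one curve over $\FF_2$, and they ask which period conditions lead to tempered representations.

In higher rank, two conditions have to be kept apart. As in \cite{L1}, we call a form \emph{$F_n$-toroidal} if the periods of all its Hecke translates vanish. We call it \emph{strongly $F_n$-toroidal} if the periods of all its adelic translates vanish, which is the condition of \cite{Za} and \cite{ALP}. The two conditions agree for $n=2$. We prove the following.
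\begin{enumerate}
\item For all $n$ and all $X$, the period of an arbitrary Eisenstein series is an explicit Laurent polynomial in its parameters, up to a normalizing factor. The zeros of these polynomials are precisely the systems of Hecke eigenvalues of $F_n$-toroidal forms (Theorems \ref{period} and \ref{criterion}).
\item A cusp eigenform is $F_n$-toroidal if and only if $(n,q)=(3,2)$ (Theorem \ref{cusp}).
\item For each $n$ and all but finitely many $X$, both conditions single out the same forms in the unitary spectrum, namely certain characters and the mirabolic Eisenstein series at the zeros of $\zeta_{F_n}$ (Theorem \ref{unitary}). For these $X$ and $n\geq3$, no toroidal eigenform is tempered.
\item For any separable extension $F'/F$ of degree $n$ of any global function field, the strongly $F'$-toroidal functions form a finite-dimensional space (Theorem \ref{finite}). For automorphic forms on $\PGL_2$, this is due to Lorscheid (\cite{L2}).
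\item If $q$ is odd and large and the class number is odd, then the strongly $F_3$-toroidal forms are spanned by characters and by (derivatives of) mirabolic Eisenstein series at the zeros of $\zeta_{F_3}$. The dimension is $3(h_3+1)$ (Theorem \ref{rank3}).
\end{enumerate}
We expect that the last description holds for all $n\geq3$ and all $X$, with dimension $n(h_n+1)$. We do not prove this. For large $q$, what remains open in general is a finite-dimensional question, see Remark \ref{open}.

In place of the graphs of Hecke operators we use the Hall algebra of $X$, whose structure was found by Burban and Schiffmann (\cite{BS}) and Fratila (\cite{Fr}). The sums that occur in our formula are products in the shuffle algebra of \cite{SV} and \cite{KSV}, and they lie in the commutative subalgebra of \cite{FHHSY}. The passage from these sums to values on vector bundles follows Green's character theory of $\GL_n(\FF_q)$.

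Part \ref{part1} contains the calculation of the period. Section \ref{s_rem} fixes the definitions. Sections \ref{s_ss} and \ref{s_eis} describe Eisenstein series as functions on semistable bundles. Section \ref{s_tor} determines the $F_n$-toroidal forms, and section \ref{s_ex} gives examples.

Part \ref{part2} contains the applications. We treat cusp forms in section \ref{s_cusp} and the unitary spectrum in section \ref{s_unit}. Section \ref{s_fin}, which uses only the definitions, proves the finiteness theorem. Section \ref{s_three} settles rank $3$ with the help of a second family of periods.

\part{The toroidal period}\label{part1}

\section{Reminder on toroidal forms}\label{s_rem}

\noindent
This section sets up the notation and lists the toroidal forms that are known from Hecke's formula.

\begin{pg}
Let $k=\FF_q$ and $k_m=\FF_{q^m}$. Let $X$ be an elliptic curve over $k$ with origin $o$, function field $F$ and class number $h$. Put $X_m=X\otimes k_m$ and $F_m=k_mF$. We identify $X(k_m)$ with $\Pic^0X_m$ by $x\mapsto\cL_x=\cO(x-o)$. For $d\mid m$, the norm $N_{m/d}:X(k_m)\to X(k_d)$ is onto. We write $N$ for the norm to $X(k)$. The zeta function of $X_d$ is
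$$Z_d(T)=\frac{(1-\alpha^dT)(1-\bar\alpha^dT)}{(1-T)(1-q^dT)},\qquad |\alpha|=q^{1/2},$$
and it satisfies $Z_d(T)=Z_d(q^{-d}T^{-1})$. We put $(Q)_l=\prod_{i=1}^l(1-Q^i)$.

Let $n\geq2$ and let $\PBun_nX$ be the set of rank $n$ bundles up to isomorphism and twists by line bundles. The Hecke algebra $\cH$ acts on the complex functions on this set, and an \emph{automorphic form} is an $\cH$-finite function. A \emph{cycle} is a finite complex linear combination $\mu$ of elements of $\PBun_nX$. We write $f(\mu)$ for the value of a function on a cycle, and we let $\cH$ act on cycles by transposition.
\end{pg}

\begin{pg}\label{defs}
Let $\pi:X_n\to X$ be the projection and
$$\delta=\frac1h\sum_{x\in X(k_n)}[\pi_*\cL_x].$$
An automorphic form $f$ is \emph{$F_n$-toroidal} if $\Phi(f)(\delta)=0$ for all $\Phi\in\cH$.

Let $F'/F$ be a separable field extension of degree $n$. An adelic lattice $\Lambda=(\Lambda_v)$ in the $F$-vector space $F'$ is the same as a rank $n$ bundle with generic fibre $F'$. Averaging $[t\Lambda]$ over the compact group $F'^\times\AA_F^\times\backslash\AA_{F'}^\times$ gives a cycle $\delta_\Lambda$ with positive coefficients. A function $f$ is \emph{strongly $F'$-toroidal} if $f(\delta_\Lambda)=0$ for all $\Lambda$. The span of the $\delta_\Lambda$ is stable under $\cH$. For $F'=F_n$ and the maximal order $\Lambda$ we have $\delta_\Lambda=\delta$. Hence strongly $F_n$-toroidal forms are $F_n$-toroidal.
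\end{pg}

\begin{pg}\label{known}
Extend a character $\rho$ of $X(k)$ to $\Pic X$ by $\rho(\cO(o))=1$, and let $\omega=\rho\,T^{\deg}$ with $T\in\CC^\times$. The \emph{mirabolic Eisenstein series} is
$$\mir(\cV,\omega)=\sum_{\cL\in\Pic X}\omega\bigl(\det(\cV\otimes\cL)\bigr)\,\frac{q^{\dim H^0(\cV\otimes\cL)}-1}{q-1}.$$
By Riemann--Roch, its product with $(1-T^n)(1-q^nT^n)$ is a Laurent polynomial in $T$. Let $F'=F_n$. The period $\mir(\delta_\Lambda,\omega)$ unfolds to a positive constant times $\omega(\det\Lambda)$ times the Tate integral over $\AA_{F_n}^\times$ of the characteristic function of $\Lambda$ against $\omega\circ N$ (cf.\ \cite{Wi}). Thus
\begin{equation}\label{hecke}
\mir(\delta_\Lambda,\omega)=e_\Lambda(T)\cdot\begin{cases}Z_n(T^n)&\text{if }\rho=1,\\ 1&\text{if }\rho\neq1,\end{cases}
\end{equation}
where $e_\Lambda$ is a Laurent polynomial, which is a nonzero constant for the maximal order. Therefore the following forms are strongly $F_n$-toroidal:
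\begin{itemize}
\item[(a)] the $n(h_n-1)$ characters $\omega\circ\det$ with $\omega^n=1$ and $\rho\neq1$;
\item[(b)] the $2n$ forms $(d/dT)^j\mir(\,\cdot\,,T^{\deg})|_{T=T_0}$, where $T_0$ is a zero of $Z_n(T^n)$ of order greater than $j$.
\end{itemize}
The characters with $\rho=1$ take the value $1$ on each $\pi_*\cL_x$, so they are not toroidal.
\end{pg}

\section{Semistable bundles}\label{s_ss}

\noindent
The cycle $\delta$ consists of semistable bundles of degree $0$. In this section we describe functions on such bundles by symmetric functions, and we quote what we need from \cite{Fr}.

\begin{pg}\label{hall}
The category $\cC$ of semistable bundles of degree $0$ is equivalent to the category of torsion sheaves (\cite{At}, \cite{BS}). Its simple objects $\cE_y$ correspond to the places $y$, and $\cE_y$ has rank $\deg y$. If $x\in X(k_n)$ lies over a place $y$ of degree $e$, we say that $x$ has degree $e$. Then $\pi_*\cL_x\simeq\cE_y^{\oplus n/e}$.

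Let $\fA$ be the space of finitely supported functions on the isomorphism classes of $\cC$. It is a commutative graded Hopf algebra. The product is $(fg)(\cV)=\sum f(\cA)g(\cV/\cA)$, summed over the subobjects $\cA$ in $\cC$. The coproduct $\nabla f(\cA,\cB)$ is the mean value of $f$ over $\Ext^1(\cB,\cA)$. For an automorphic form, $\nabla$ gives the restriction of the constant terms to $\cC\times\cC$.

The algebra $\fA$ is a tensor product of classical Hall algebras, one for each place. We recall some consequences (\cite[III.7, Exs.\ 1 and 2, and Ch.\ IV]{Mac}). Let $t_{y,l}$ be the function that is supported on the bundles of length $l$ with all composition factors $\cE_y$, and whose value on a sum of $r$ indecomposables is $(q^{\deg y})_{r-1}$. The $t_{y,l}$ are primitive and generate $\fA$ freely. For $Q=q^{\deg y}$ and a partition $\nu$ of $l$,
\begin{equation}\label{green}
\Bigl(\prod_it_{y,\nu_i}\Bigr)(\cE_y^{\oplus l})=(Q)_l\prod_i(1-Q^{\nu_i})^{-1}.
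\end{equation}

Let $W(f)$ be the Whittaker coefficient of $f$ at the trivial bundle, for the additive character defined by a nowhere vanishing differential. In rank $m$ it involves only the iterated extensions of $\cO$ by itself. These correspond to the unipotent classes of $\GL_m(k)$, and $W$ becomes the Whittaker coefficient of this finite group. Hence $W:\fA\to\CC$ is the ring homomorphism with $W(t_{o,l})=(-1)^{l-1}$ and $W(t_{y,l})=0$ for $y\neq o$ (cf.\ \cite[\S\S9--10]{Ze}).
\end{pg}

\begin{pg}
A character $\rho$ of $X(k_d)$ is \emph{primitive of degree $d$} if it has $d$ distinct Galois conjugates. We do not distinguish between conjugate characters. Let $\Sym=\bigoplus\Sym_m$ be the ring of symmetric functions over $\CC$, with the usual elements $\be_j,\bh_j,\bp_j,\bs_\mu$ and the pairing for which the $\bs_\mu$ are orthonormal. For $\rho$ primitive of degree $d$, define a homomorphism of Hopf algebras $\iota_\rho:\Sym\to\fA$ by
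$$\iota_\rho(\bp_l)=(-1)^{(d-1)l}\sum_{x\in X(k_{dl})}\rho(N_{dl/d}\,x)\;t_{y(x),\,dl/\deg x},$$
where $y(x)$ is the place below $x$. Since $W\iota_\rho(\bp_l)=(-1)^{l-1}$, we have $W\iota_\rho(G)=\langle G,\be_m\rangle$ for $G\in\Sym_m$. It follows for every composition $\kappa$ of $m$ that
\begin{equation}\label{recover}
\langle G,\be_{\kappa_1}\be_{\kappa_2}\cdots\rangle=(W\otimes W\otimes\cdots)\,\nabla_{d\kappa_1,d\kappa_2,\ldots}\,\iota_\rho(G),
\end{equation}
where the indices of the iterated coproduct are the ranks. In particular $\iota_\rho$ is injective. For $d=1$, the function $\iota_\rho(\bh_j)$ is $\rho\circ\det$ on the bundles of rank $j$ in $\cC$.
\end{pg}

\begin{pg}\label{fratila}
Fratila attaches to $\rho$ functions $T^\rho_{\bf v}$, supported on the semistable sheaves whose rank and degree are ${\bf v}\in d\ZZ^2$. The function $T^\rho_{(dl,0)}$ is a nonzero multiple of $\iota_\rho(\bp_l)$. We use the following results of \cite{Fr}, which rest on \cite{BS} and \cite{La}.
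\begin{itemize}
\item[(F1)] Let $f_\rho$ be the function on rank $d$ bundles that equals $\iota_\rho(\bp_1)$ on $\cC$, is invariant under twisting by $\cO(o)$ and vanishes outside these twists of $\cC$. Up to scalars, the cusp eigenforms of $\GL_d$ are the $f_\rho\,z^{\deg/d}$ with $\rho$ primitive of degree $d$ and $z\in\CC^\times$.
\item[(F2)] In the Hall algebra of coherent sheaves, the monomials in the $T^\rho_{\bf v}$ that are ordered by slope span a subalgebra. The subalgebras for different $\rho$ commute.
\item[(F3)] The Langlands parameter of $f_\rho$ is induced from a character of $\Pic X_d$ whose restriction to $X(k_d)$ is primitive. Different $\rho$ give non-conjugate restrictions.
\end{itemize}
By (F3), the Rankin--Selberg $L$-function of $f_\rho$ and the dual of $f_{\rho'}$ is $Z_d(q^{-ds})$ if $\rho=\rho'$, and $1$ otherwise. All $\epsilon$-factors are $1$ since the canonical bundle is trivial.
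\end{pg}

\section{Eisenstein series}\label{s_eis}

\noindent
We now calculate the restriction of an arbitrary Eisenstein series to $\cC$.

\begin{pg}\label{eis}
Let $\rho_1,\dots,\rho_r$ be primitive of degrees $d_1,\dots,d_r$ with $\sum d_i=n$. For $z\in(\CC^\times)^r$ define, by rational continuation,
$$E(\cV,z)=\sum\ \prod_if_{\rho_i}(\cV_i)\,z_i^{\deg\cV_i/d_i}\ \prod_{i<j}q^{(d_j\deg\cV_i-d_i\deg\cV_j)/2}.$$
The sum is over the flags of subbundles whose successive quotients $\cV_1,\dots,\cV_r$ have ranks $d_1,\dots,d_r$. Put $\xi_{ij}=Z_{d_i}(z_i/z_j)$ if $\rho_i=\rho_j$ and $\xi_{ij}=1$ otherwise, and let
$$E^*(z)=E(\,\cdot\,,z)\prod_{i<j}\xi_{ij}.$$
The product is the usual normalizing factor of Rankin--Selberg values at $1$. The functional equation and the formula for the constant terms (\cite[II.1.7 and IV.1.10]{MW2}) say that $E^*(z)$ is symmetric in the pairs $(\rho_i,z_i)$ and that
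\begin{equation}\label{const}
\nabla E^*(z)=\sum_{I\sqcup J=\{1,\dots,r\}}\ \prod_{i\in I,\,j\in J}\xi_{ij}\ E^*(z_I)\otimes E^*(z_J).
\end{equation}
Shahidi's formula for the Whittaker coefficient (\cite{Sh}; \cite{Lo} for function fields) says that $W(E^*(z))=\prod W(f_{\rho_i})=1$. No volume factors occur since the genus is $1$.

We write $m_\rho$ for the multiplicity of $\rho$ among the $\rho_i$, and $z_\rho$ for the corresponding $m_\rho$ variables. If $\rho$ has degree $d$, define $\fF_\rho(z_\rho)\in\Sym_{m_\rho}$ by
\begin{equation}\label{defF}
\langle\fF_\rho(z_\rho),\be_{\kappa_1}\be_{\kappa_2}\cdots\rangle=\sum_\ell\ \prod_{\ell(i)<\ell(j)}Z_d(z_i/z_j)
\end{equation}
for all partitions $\kappa$ of $m_\rho$. Here $\ell$ runs through the maps from $\{i\mid\rho_i=\rho\}$ to the positive integers that take each value $a$ exactly $\kappa_a$ times.
\end{pg}

\begin{prop}\label{restriction}
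The restriction of $E^*(z)$ to $\cC$ is $\prod_\rho\iota_\rho\bigl(\fF_\rho(z_\rho)\bigr)$.
\end{prop}

\begin{proof}
In its domain of convergence, $E(\,\cdot\,,z)$ is a sum of Hall products of homogeneous components of the $f_{\rho_i}$. By (F2), each product is a linear combination of monomials ordered by slope in which the factors belonging to $\rho$ have total rank $dm_\rho$. Such a monomial is supported on sheaves whose Harder--Narasimhan slopes are the slopes of its factors. So it vanishes on $\cC$ unless all of these slopes are $0$. Thus $E^*(z)|_\cC$ lies in the finite-dimensional space $\prod_\rho\iota_\rho(\Sym_{m_\rho})$, and this persists under continuation.

Suppose that only one $\rho$ occurs, and write $E^*(z)|_\cC=\iota_\rho(G)$. By \eqref{recover}, \eqref{const} and $W(E^*)=1$, the function $G$ satisfies \eqref{defF} for all compositions $\kappa$. Hence $G=\fF_\rho$.

If several $\rho$ occur, we use induction on $r$. By \eqref{const}, the case of one $\rho$ and the induction hypothesis, the difference of the two sides is primitive. It also lies in the square of the augmentation ideal of $\fA$. So it is zero.
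\end{proof}

\section{The space of $F_n$-toroidal automorphic forms}\label{s_tor}

\noindent
In this section we evaluate the period and show that it governs the toroidal forms.

\begin{pg}
A \emph{type} is a family $\bm=(m_\rho)$ as above such that $\prod\rho_i$ is trivial on $X(k)$. There are finitely many types for given $n$. If $\prod z_i=1$, then $E^*(z)$ is a function on $\PBun_nX$. Let $\Omega_\bm$ be the quotient of the torus $\prod z_i=1$ by the permutations of each $z_\rho$. Let $R_\bm$ be its coordinate ring and $R=\bigoplus R_\bm$. Define $\Delta\in R$ by
$$\Delta(z)=\prod_{i\neq j,\ \rho_i=\rho_j}(1-q^{d_i}z_i/z_j).$$
For a cycle $\mu$ put $\hat\mu(z)=\Delta(z)E^*(\mu,z)$. The \emph{period polynomial} is $P=\hat\delta$.

For $\rho$ of degree $d$ and $x\in X(k_n)$ of degree $e$, with conjugates $x_1,\dots,x_e$, let $\epsilon_{\rho,x}:\Sym\to\CC$ be the ring homomorphism with
$$\epsilon_{\rho,x}(\bp_l)=\frac{(-1)^{(d-1)l}}{1-q^{dl}}\sum_{i=1}^e\rho(N_{dl/d}\,x_i)\quad\text{if }e\mid dl,$$
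and $\epsilon_{\rho,x}(\bp_l)=0$ otherwise.
\end{pg}

\begin{thm}\label{period}
For every type and every $z\in\Omega_\bm$,
$$P(z)=\frac{\Delta(z)}{h}\ \sum_{e\mid n}\ (q^e)_{n/e}\sum_{\deg x=e}\ \prod_\rho\epsilon_{\rho,x}\bigl(\fF_\rho(z_\rho)\bigr).$$
\end{thm}

\begin{proof}
By \eqref{green}, we have for all $G_\rho\in\Sym_{m_\rho}$
\begin{equation}\label{value}
\Bigl(\prod_\rho\iota_\rho(G_\rho)\Bigr)(\pi_*\cL_x)=(q^e)_{n/e}\prod_\rho\epsilon_{\rho,x}(G_\rho).
\end{equation}
Now apply Proposition \ref{restriction} and sum over $x$.
\end{proof}

\begin{lemma}\label{transform}
The eigenvalues of the Eisenstein series define a surjection $\cH\to R$. The map $\mu\mapsto\hat\mu$ is an $\cH$-linear bijection from the space of cycles onto an ideal $I$ of $R$. This ideal contains $\Delta$, and its zero set has codimension at least $2$.
\end{lemma}

\begin{proof}
For $x\in X(k_l)$, take the Hecke operator at $y(x)$ whose Satake transform is the power sum of exponent $\pm l/\deg x$. By (F3), its eigenvalue is a trace of Frobenius on a sum of induced representations. Fourier inversion on $X(k_l)$ separates the different $\rho$. It shows that the image of $\cH$ contains all power sums in $z_\rho$ and in $z_\rho^{-1}$, as functions on $\coprod\Omega_\bm$. So the image contains all $\be_j(z_\rho^{\pm1})$. The product $\be_m(z_\rho)\be_m(z_\rho^{-1})$ is $1$ if $m_\rho=m$ and $0$ if $m_\rho<m$. By descending induction on $m$, the image contains the idempotents of $R$. Hence it is $R$.

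An Eisenstein series is regular wherever the cuspidal components of its constant terms are (\cite[IV.1.9]{MW2}). For $E^*$, these components are symmetrizations of $\prod_{i<j}\xi_{ij}$ times a monomial. The poles $z_i=z_j$ cancel in the symmetrization, and $\Delta$ removes the others. Thus $\hat\mu\in R$. A cycle on which all Eisenstein series vanish is zero (\cite[II.1.12]{MW2}). The image $I$ is an ideal because $\cH\to R$ is onto. The functional $W$ is given by a cycle, whose transform is $\Delta$.

Finally, consider a general point of a hypersurface $z_j=q^dz_i$ with $\rho_i=\rho_j=\rho$. In the sum \eqref{defF} for $\kappa=(1,m_\rho-1)$, exactly one term has a pole there. So $\Delta\fF_\rho\neq0$ at this point, and $\Delta E^*$ does not vanish on $\cC$.
\end{proof}

\begin{thm}\label{criterion}
The $F_n$-toroidal automorphic forms are the $\cH$-finite linear forms on $I/PR$. In particular:
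\begin{enumerate}
\item The systems of eigenvalues of $F_n$-toroidal eigenforms are precisely the zeros of $P$ in $\coprod\Omega_\bm$.
\item If $\Delta(z)\neq0$, the $F_n$-toroidal forms in the generalized eigenspace of $z$ are the derivatives $\mu\mapsto D(\hat\mu)$ of the Eisenstein series, where $D$ is a linear form on $R$ that kills $PR$ and a power of the maximal ideal of $z$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{transform}, since $\cH\delta$ corresponds to $PR$. Outside the zero set of $I$, the modules $I/PR$ and $R/PR$ agree, which gives (2). The support of $I/PR$ is closed and contained in the zero set of $P$. It contains all zeros of $P$ outside a set of codimension $2$, hence all zeros of $P$. Now (1) follows from Nakayama's lemma.
\end{proof}

\begin{cor}
For $n\geq3$, the space of $F_n$-toroidal automorphic forms is infinite-dimensional.
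\end{cor}

\begin{proof}
The forms in paragraph \ref{known} (b) give zeros of $P$ for the type with all $\rho_i=1$. Here $\Omega_\bm$ has dimension $n-1\geq2$, so there are infinitely many zeros.
\end{proof}

\section{Examples}\label{s_ex}

\noindent
If $m_\rho=1$, then $\fF_\rho=\bp_1$. If $m_\rho=2$ and $d=1$, then \eqref{defF} gives
$$\fF_\rho=\bs_{1,1}+\Bigl(1-\frac{h(q+1)}{(1-qz_1/z_2)(1-qz_2/z_1)}\Bigr)\bs_2.$$

\begin{eg}[rank $2$]
Let $n=2$. For the type $(\rho,\rho)$, where $\rho^2=1$, we find
$$P=(q+1)\bigl(\Delta-\#X(k_2)\bigr)\ \text{ if }\rho=1,\qquad P=(q+1)\Delta\ \text{ if }\rho\neq1.$$
For all other types, $P=q+1$. Here $I=R$, and $\Delta$ is a quadratic polynomial in the coordinate $z_1+z_2$ of $\Omega_\bm$. We recover the dimension $2h_2$ of \cite[Thm.\ 7.7]{L1}.
\end{eg}

\begin{eg}[rank $3$]\label{ex3}
Let $n=3$. If at least two different $\rho$ occur, only $e=1$ contributes to $P$. If moreover all $m_\rho\leq1$, then $P$ is the nonzero constant $\pm(q)_3/\prod(1-q^{d_i})$. For the type $(\rho,\rho,\rho^{-2})$ with $\rho^3\neq1$,
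$$P=(q+1)(q^2+q+1)(\Delta-h).$$
For $|z_i|=1$, the function $\Delta$ takes all values between $(q-1)^2$ and $(q+1)^2$. So for the curve with $q=h=2$ there are tempered $F_3$-toroidal Eisenstein series. This shows that some condition on $q$ is needed in Theorem \ref{unitary}.
\end{eg}

\part{Applications}\label{part2}

\section{Cusp forms}\label{s_cusp}

\noindent
The cusp eigenforms of $\PGL_n$ are the $f_\rho$ with $\rho$ primitive of degree $n$ and trivial on $X(k)$. The following theorem extends \cite[Thm.\ 7.2]{L1}.

\begin{thm}\label{cusp}
If $(n,q)\neq(3,2)$, no nonzero cusp form is $F_n$-toroidal. If $(n,q)=(3,2)$, every cusp form is $F_3$-toroidal.
\end{thm}

\begin{proof}
We have to decide when $f_\rho(\delta)=0$. For $e\mid n$ put
$$a_e=e\,(q^e)_{n/e-1},\qquad S_e=h^{-1}\sum_{\deg x=e}\rho(x).$$
Then $S_1=1$, $\sum S_e=0$ and $a_n=n$. By Theorem \ref{period},
$$\pm f_\rho(\delta)=\sum_{e\mid n}a_eS_e=(a_1-n)+\sum_{e\mid n,\ 1<e<n}(a_e-n)S_e.$$

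For prime $n$, this is $a_1-n$. It is $-q-1$ for $n=2$. It is $(q-1)(q^2-1)-3$ for $n=3$, which vanishes exactly for $q=2$. For $n\geq5$ we have $|a_1|\geq2^{n-1}-1>n$.

Let $n=4$. Then $a_1$ and $a_2$ are negative, and either $S_2\geq0$ or $S_2=-1$. In the first case the sum is negative. In the second it is $a_1-a_2=(1-q^2)\bigl((q-1)(q^3-1)-2\bigr)\neq0$.

Let $n\geq6$. Since $\prod_{i\geq1}(1-2^{-i})>0.28$, we have $|a_1-n|\geq\frac14q^{n(n-1)/2}$. For $2\leq e\leq n/2$, we have $|S_e|\leq(q^{e/2}+1)^2\leq\frac94q^e$ and $|a_e-n|\leq nq^{n(n/e-1)/2}$. The exponent $e+n(n/e-1)/2$ is largest at $e=2$. So the remaining terms contribute at most $\frac94n(\frac n2-1)q^{2+n(n-2)/4}$. This is less than $|a_1-n|$ because $9n(\frac n2-1)<2^{n^2/4-2}$.
\end{proof}

\section{The unitary spectrum}\label{s_unit}

\noindent
This section treats the automorphic forms that occur in the spectral decomposition of $L^2$. We show that for large $q$ their period is dominated by the value at the trivial bundle, except for the smallest representations. Implied constants depend only on $n$.

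\begin{pg}\label{strings}
By \cite{MW1}, the square-integrable eigenforms of $\GL_{db}$ are the residues of $E^*$, with $\rho$ of degree $d$ repeated $b$ times, at the \emph{strings}
$$z_a=wQ^{a-(b+1)/2}\qquad(a=1,\dots,b;\ Q=q^d;\ |w|=1).$$
Taking the residue means multiplying by $\prod_a(1-Qz_a/z_{a+1})$ and restricting. Given blocks $(\rho_i,b_i,w_i)$ with $\sum d_ib_i=n$, let $E_{\bf b}(w)$ be the Eisenstein series induced from these residues. It is regular on the torus $|w_i|=1$ (\cite[IV.3.12]{MW2}). A \emph{form in the unitary spectrum} is a nonzero $E_{\bf b}(w)$ with $|w_i|=1$ and trivial central character. We allow a single block, which gives the discrete spectrum.

We write $(i,a)$ for the $a$-th member of the $i$-th string, and $\lambda_\rho$ for the partition formed by the $b_i$ with $\rho_i=\rho$. Put
$$E^\natural(w)=E_{\bf b}(w)\prod_{i<j,\ \rho_i=\rho_j}\ \prod_{a=0}^{\min(b_i,b_j)-1}Z_d\bigl(Q^{a+|b_i-b_j|/2}w_i/w_j\bigr),$$
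where $d=d_i$ and $Q=q^d$ in each factor.
\end{pg}

\begin{lemma}\label{natural}
The function $E^\natural(w)$ is regular for $|w_i|=1$, and $E_{\bf b}(w)$ is a multiple of it. Up to a nonzero constant, its restriction to $\cC$ is $\prod_\rho\iota_\rho(\fG_\rho)$ with
$$\fG_\rho=\bs_{\lambda_\rho}+\sum_{\mu>\lambda_\rho}g_\mu(w)\,\bs_\mu,$$
where $>$ is the dominance order. For large $q$ we have $g_\mu(w)=O(1)$.
\end{lemma}

\begin{proof}
Take the residue of \eqref{defF} along the strings, for general $w$. Only those $\ell$ survive that increase strictly along each string. The factors within the strings give the same nonzero constant for all these $\ell$. Let ${\rm wt}(\ell)$ be the product of the factors between different strings, and let $\ell_0(i,a)=a$. Define $\fG_\rho$ by
$$\langle\fG_\rho,\be_{\kappa_1}\be_{\kappa_2}\cdots\rangle=\sum_\ell{\rm wt}(\ell)/{\rm wt}(\ell_0).$$
The sum is empty unless $\kappa$ is dominated by the conjugate partition $\lambda_\rho'$, and for $\kappa=\lambda'_\rho$ it has the single term $\ell_0$. So $\fG_\rho$ has the stated shape.

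By induction in stages, $E_{\bf b}$ is the residue of $E^*$ divided by the factors $Z_d(z_{i,a}/z_{j,a'})$ with $i<j$ and $\rho_i=\rho_j$. The part of ${\rm wt}(\ell_0)$ that comes from the strings $i<j$, divided by these factors, is
$$\frac{\prod_{a>a'}Z_d(z_{j,a'}/z_{i,a})}{\prod_{a\geq a'}Z_d(z_{i,a}/z_{j,a'})}=\prod_{a'=1}^{\min(b_i,b_j)}Z_d(z_{i,b_i}/z_{j,a'})^{-1},$$
because $Z_d(z_{j,a'}/z_{i,a})=Z_d(z_{i,a-1}/z_{j,a'})$. This is the inverse of the factor in the definition of $E^\natural$, which proves the formula for the restriction.

On the torus $|w_i|=1$, that factor has no zeros. Its only poles are simple ones along $w_i=w_j$ for $(\rho_i,b_i)=(\rho_j,b_j)$. But $E^\natural$ is the residue of $E^*$ divided by the weights ${\rm wt}(\ell_0)$, so it is symmetric in such $w_i$ and $w_j$. It therefore has no simple pole there. Thus $E^\natural$ is regular on the torus. Applying this to the blocks of one $\rho$ shows that the $g_\mu$ are regular on it as well.

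The possible poles of $g_\mu$ are hypersurfaces $w_i/w_j=c$ where $|c|$ is a power of $Q^{1/2}$. Those with $|c|=1$ meet the torus, so they do not occur. Hence, for large $q$ and $|w_i|=1$, the function $\zeta\mapsto g_\mu(w_1\zeta,w_2\zeta^2,\dots)$ is holomorphic for $1/2\leq|\zeta|\leq2$. By the maximum principle, it suffices to bound each ${\rm wt}(\ell)/{\rm wt}(\ell_0)$ on the two boundary circles.

There every factor has the form $Z_d(Q^{m/2}c)$ with $m\in\ZZ$ and $2\leq|c|^{\pm1}\leq2^n$. Its absolute value is $\asymp Q^{-1/2}$ if $m=-1$, and $\asymp1$ otherwise. So we must check that $\ell_0$ has the least number of factors with $m=-1$. They come from pairs of strings with $b_i-b_j$ odd and positive. For each $a'\leq b_j$, put $a=a'+(b_i-b_j-1)/2$. Then there is one such factor if $\ell(i,a)<\ell(j,a')$ and one if $\ell(j,a')<\ell(i,a+1)$. For every $\ell$ at least one of these inequalities holds, and for $\ell_0$ only the second does.
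\end{proof}

\begin{lemma}\label{size}
For partitions $\mu_\rho$ of $m_\rho$, put
$$\chi_\mu=\prod_\rho\iota_\rho(\bs_{\mu_\rho}),\qquad\gamma(\mu)=\tfrac12\Bigl(n^2-\sum_\rho d_\rho\sum_i\mu_{\rho,i}^2\Bigr),$$
where $d_\rho$ is the degree of $\rho$. Let $x\in X(k_n)$ have degree $e$. Then $|\chi_\mu(\pi_*\cL_x)|$ is $\asymp q^{\gamma(\mu)}$ for $e=1$, it is $O(q^{\gamma(\mu)/e})$ for all $e$, and it is $O(1)$ for $e=n$.
\end{lemma}

\begin{proof}
Let $\rho$ have degree $d$, and put $Q=q^d$, $g=\gcd(d,e)$ and $e'=e/g$. The conjugates of $x$ fall into $g$ orbits over $k_d$, on each of which $\rho\circ N_{de'/d}$ is constant. Let $\omega_1,\dots,\omega_e$ be the $e'$-th roots of these $g$ constants, multiplied by $(-1)^{d-1}$. Then for all $l$,
$$\epsilon_{\rho,x}(\bp_l)=-\sum_{i=1}^e\sum_{j\geq1}(\omega_iQ^{-j})^l.$$
So $\pm\epsilon_{\rho,x}(\bs_{\mu_\rho})$ is the Schur function of the conjugate partition in the variables $\omega_iQ^{-j}$. In a tableau, a column of length $b$ has distinct entries. So it contributes at most $Q^{-\sigma}$, where
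$$\sigma=\sum_{a=1}^b\lceil a/e\rceil\ \geq\ \frac{b(b+e)}{2e}.$$
For $e=n$ we have $\sigma=b$. For $e=1$ the inequality is an equality, the bound is attained by a tableau, and all terms have the same argument. Since $|(q^e)_{n/e}|\asymp q^{n(n+e)/2e}$, the lemma follows from \eqref{value}.
\end{proof}

\begin{thm}\label{unitary}
For every $n$ there is a $q_0(n)$ such that for $q\geq q_0(n)$ the following are equivalent for a form $f$ in the unitary spectrum.
\begin{enumerate}
\item $f$ is $F_n$-toroidal.
\item $f$ is strongly $F_n$-toroidal.
\item $f$ is a multiple of a character $\omega\circ\det$ with $\omega$ nontrivial on $\Pic^0X$, or of $\mir(\,\cdot\,,T^{\deg})$ with $Z_n(T^n)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
By section \ref{s_rem}, it remains to show that (1) implies (3). We may take $f=E^\natural(w)$. Put $\gamma=\gamma(\lambda)$. By Lemma \ref{natural}, $f|_\cC$ is $\chi_\lambda$ plus a combination with bounded coefficients of $\chi_\mu$ with $\gamma(\mu)\leq\gamma-1$. The $h$ points of degree $1$ all give the class of $\cO^n$, and there are $O(hq^{e-1})$ points of degree $e$. By Lemma \ref{size},
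$$f(\delta)=\chi_\lambda(\cO^n)+O(q^{\gamma-1})+O(q^{n-1})+\sum_{e\mid n,\ 1<e<n}O(q^{e-1+\gamma/e}).$$
If $\gamma\geq n$, all error terms are $O(q^{\gamma-1})$, since $\gamma-(e-1+\gamma/e)=(e-1)(\gamma-e)/e\geq1$. Then $f(\delta)\neq0$ for large $q$.

Let $\nu$ be the partition of $n$ in which each $b_i$ is repeated $d_i$ times. Then $\gamma=\sum_{i<j}\nu_i\nu_j$, which is less than $n$ only for $\nu=(n)$ and $\nu=(n-1,1)$. In the first case $f$ is a character. In the second case $f$ is either a cusp form of rank $2$, which Theorem \ref{cusp} excludes, or it has two blocks with $d_i=1$. Then $E^\natural$ is a nonzero constant times $\mir(\,\cdot\,,\omega)$ with $|T|=q^{-1/2}$, as one sees by saturating the line subsheaves counted by $\mir$. We conclude by paragraph \ref{known}.
\end{proof}

\begin{cor}
If $n\geq3$ and $q\geq q_0(n)$, no $F_n$-toroidal eigenform has tempered Hecke eigenvalues.
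\end{cor}

\begin{proof}
Tempered eigenvalues correspond to points with all $|z_i|=1$. There $\Delta(z)\neq0$, and $E^*(z)$ is a form $E^\natural$ with all $b_i=1$ and $\gamma=n(n-1)/2\geq n$. The last proof shows that $P(z)\neq0$. Apply Theorem \ref{criterion}.
\end{proof}

\section{Finiteness}\label{s_fin}

\noindent
In this section only, $X$ is a smooth projective geometrically irreducible curve over $k$ of any genus, and $F'$ is any separable field extension of degree $n\geq2$ of its function field $F$. The definition of strongly toroidal functions in paragraph \ref{defs} applies without change.

\begin{thm}\label{finite}
The space of strongly $F'$-toroidal functions on $\PBun_nX$ is finite-dimensional. In particular, it consists of automorphic forms.
\end{thm}

\begin{pg}
For a lattice $\Lambda$ and a subspace $V\subset F'$ of dimension $j$, put
$$d(V,\Lambda)=\deg(V\cap\Lambda)-\tfrac jn\deg\Lambda\ \in\ \tfrac1n\ZZ.$$
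If $u$ spans $\bigwedge^jV$, then $\deg(V\cap\Lambda)=-\sum_v\log_q\|u\|_{\Lambda_v}$. Let $\eta_j(\Lambda)$, for $0\leq j\leq n$, be the concave hull of $j\mapsto\max_Vd(V,\Lambda)$. This is the normalized Harder--Narasimhan polygon. We call $\beta_j=2\eta_j-\eta_{j-1}-\eta_{j+1}\geq0$ the \emph{gaps} of $\Lambda$, and we put
$$H(\Lambda)=\sum_j(\eta_j-\eta_{j-1})^2=\sum_j\eta_j\beta_j.$$
Only finitely many elements of $\PBun_nX$ have $H$ below a given bound. The next lemma shows that a strongly toroidal function is determined, by induction on $H$, by its values on a finite set. So it implies the theorem.
\end{pg}

\begin{lemma}
Every bundle with sufficiently large $H$ is isomorphic to a lattice $\Lambda$ in $F'$ such that for each $t\in\AA_{F'}^\times$, either $[t\Lambda]=[\Lambda]$ or $H(t\Lambda)<H(\Lambda)$.
\end{lemma}

\begin{proof}
For each $B$ we will find $B'>B$ such that the conclusion holds whenever no gap lies in $(B,B']$ and the set $J=\{j\mid\beta_j>B'\}$ is nonempty. This suffices. Indeed, iterate $B\mapsto B'$ to obtain $n$ consecutive intervals. If some gap lies beyond all of them, then one of the intervals contains no gap. Constants $C$ below depend on $B$ and $F'/F$, but not on $B'$.

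\emph{The lattice.} Choose an $F$-basis of $F'$ such that, for each $j$, the span $V_j$ of the first $j$ vectors has only nonzero Pl\"ucker coordinates with respect to the idempotents of $F'\otimes F^{\rm sep}$. Let $u_j$ be the wedge product of these $j$ vectors. For $0<j<n$, the stabilizer of $V_j$ in $(F'\otimes F_v)^\times$ is $F_v^\times$.

For large $B'$, the bundle splits at the indices in $J$ into blocks with gaps at most $B$. Up to twists, the blocks belong to a finite list. So the bundle is $\bigoplus_i\Lambda^0_i(D_i)$, where $\Lambda^0=\bigoplus_i\Lambda_i^0$ belongs to a finite list of lattices whose blocks are spanned by consecutive basis vectors. Let $S$ be a finite set of places that generates $\Pic X$ and such that, outside $S$, the extension is unramified, the Pl\"ucker coordinates of the $u_j$ are units and each $\Lambda^0$ is the maximal order. We can choose the $D_i$ with support in $S$ so that $D_i-D_{i+1}$ has multiplicity at least $m$ at every $v\in S$, where $m\to\infty$ as $B'\to\infty$. Thus $\Lambda=a\Lambda^0$, where $a$ is trivial outside $S$ and acts on the blocks by scalars with $|a_i/a_{i+1}|_v\geq q^m$ for $v\in S$.

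\emph{A weak bound.} We may take $t$ in a fixed compact set $\cT$ of representatives. The norm of $\Lambda_v^0$ on $\bigwedge^j$ is the maximum over the components with respect to the blocks. On each component $a^{-1}$ is a scalar, and this scalar is smallest on the component of $u_j$. Hence
\begin{equation}\label{loss}
d(V,t\Lambda)-d(V_j,\Lambda)=d(V,t\Lambda^0)-d(V_j,\Lambda^0)-\sum_{v\in S}l_v
\end{equation}
with local terms $l_v\geq0$. Since $d(V,t\Lambda^0)\leq C$, we get $\eta_j(t\Lambda)\leq\eta_j(\Lambda)+C$ for all $j$.

\emph{The large gaps.} Let $j\in J$, so that $d(V_j,\Lambda)=\eta_j(\Lambda)$, and suppose that $d(V,t\Lambda)\geq\eta_j(\Lambda)$. By \eqref{loss}, we have $d(V,t\Lambda^0)\geq-C$, so $V$ lies in a finite set independent of $B'$. Also $l_v\leq C$, so $t_v^{-1}V$ has distance at most $Cq^{-m}$ from $V_j$ for $v\in S$. For large $m$, compactness of $\cT$ shows that $V\in(F'\otimes F_v)^\times V_j$. Then the $F$-vector space $\{\tau\in F'\mid\tau V_j\subset V\}$ is nonzero, so $V=\tau V_j$ for some $\tau\in F'^\times$. By compactness again, $\tau^{-1}t_v$ is close to $F_v^\times$ for all $v\in S$. Since $\tau$ lies in a finite set modulo $F^\times$, this determines $\tau F^\times$ independently of $j$.

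We replace $t$ by $\tau^{-1}t$ times an idele of $F$. Then $V=V_j$, and $t_v$ is close to $1$ for $v\in S$. We have
$$d(V_j,\Lambda)-d(V_j,t\Lambda)=\sum_v\log_q\frac{\|t_v^{-1}u_j\|_{\Lambda_v}\,|\det t_v|_v^{j/n}}{\|u_j\|_{\Lambda_v}}.$$
For $v\notin S$ the term is nonnegative, because a maximum is at least the geometric mean. It vanishes only if $t_v$ is a unit times an element of $F_v^\times$. For $v\in S$ it is nonnegative, because the coefficient of $u_j$ in $t_v^{-1}u_j$ is a unit. So all terms vanish and $d(V,t\Lambda)=\eta_j(\Lambda)$.

Suppose that this happens for every $j\in J$. For $v\in S$, write $t_v^{-1}=\bar np$ with $\bar n$ block lower unipotent and $p$ block upper triangular, both close to $1$. Then $a^{-1}pa$ preserves $\Lambda_v^0$. The element $a^{-1}\bar na$ preserves the norms of the $u_j$ with $j\in J$, so it is integral as well. Thus $t_v\Lambda_v=\Lambda_v$ for $v\in S$, and $[t\Lambda]=[\Lambda]$.

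\emph{The remaining $t$.} Otherwise $\max_Vd(V,t\Lambda)\leq\eta_j(\Lambda)$ for all $j\in J$, with a difference of at least $1/n$ for one $j$. The same holds for $\eta_j(t\Lambda)$, because by the weak bound any chord across $j$ has height at most $\eta_j(\Lambda)+C-B'/2$ at $j$. Put $\varepsilon_j=\eta_j(t\Lambda)-\eta_j(\Lambda)$ and $M=\max_{j\in J}|\varepsilon_j|\geq1/n$. For $j\notin J$, concavity and the weak bound give $-M-C\leq\varepsilon_j\leq C$. Hence $\beta_j(t\Lambda)\leq C(1+M)$ for these $j$. So
$$H(t\Lambda)-H(\Lambda)=\sum_j\varepsilon_j\bigl(\beta_j(\Lambda)+\beta_j(t\Lambda)\bigr)\leq-B'M+C(1+M),$$
which is negative for large $B'$.
\end{proof}

\section{The space of strongly toroidal forms in rank three}\label{s_three}

\noindent
We return to an elliptic curve $X$ and let $n=3$. This section proves the counterpart of \cite[Thm.\ 7.7]{L1} for $\PGL_3$.

\begin{thm}\label{rank3}
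There is an absolute constant $q_1$ with the following property. If $q\geq q_1$ and both $q$ and $h$ are odd, then the forms \textup{(a)} and \textup{(b)} of paragraph \ref{known} are a basis of the space of strongly $F_3$-toroidal functions. In particular, this space has dimension $3(h_3+1)$.
\end{thm}

\begin{pg}
Assume that $q$ and $h$ are odd. We need periods that are not Hecke translates of $\delta$. We will not evaluate them. It is enough to show that they vary in a family.

Let $\wp,\wp'$ be coordinates on $X$ such that $\wp'^2$ is a monic cubic in $\wp$. Let $U$ be the variety of four distinct ordered points of $\PP^1$, twisted so that Frobenius permutes the first three cyclically. The quotient $S=\PGL_2\backslash U$ is a form of the line of cross-ratios, and
$$S(k)=\PGL_2(k)\backslash\bigl((k_3-k)\times\PP^1(k)\bigr).$$
Let $A$ be the product of the Weil restriction of $X_3$ with $X$, and let $Y\subset A$ be the preimage of $U$ under $\wp$. Denote the composite $Y\to U\to S$ by $\phi$. For a character $\chi$ of $X(k)$ and $s\in S(k)$, put
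$$C_\chi(s)=\sum_{(u,u')\in Y(k),\ \phi(u,u')=s}\chi(Nu).$$
Here $Y(k)$ consists of the pairs with $u\in X(k_3)-X(k)$ and $u'\in X(k)$.
\end{pg}

\begin{lemma}\label{family}
There are cycles $\delta_s$ for $s\in S(k)$, each a multiple of some $\delta_\Lambda$, such that on every type $(\rho,\rho,\chi)$ with $\chi=\rho^{-2}$, including the case $\chi=\rho$,
$$\hat\delta_s-\hat\delta_{s'}=h\,\bigl(C_\chi(s)-C_\chi(s')\bigr)\,\Delta.$$
\end{lemma}

\begin{proof}
Represent $s$ by $(\theta,\infty)$, and choose $c\in k_3^\times$ with $\Tr c=\Tr c\theta=0$. This identifies $S(k)$ with the set of lines in the kernel of the trace. Let $\varpi=\wp/\wp'$, a uniformizer at $o$. For $\tau\in k$, consider the local lattice
$$\{\,a_{-1}\varpi^{-1}+a_0+\cdots\ \mid\ a_{-1}\in k,\ \Tr(ca_0)=\tau a_{-1}\,\}\ \subset\ k_3((\varpi)).$$
Let $\Lambda$ be given by $\tau=0$ at $o$ and by the maximal order elsewhere. The unit $1+b\varpi+\cdots$ changes $\tau$ by $\Tr(cb)$, and the constants $k_3^\times$ are global. So $\delta_\Lambda$ is a multiple of
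$$\delta_s=\sum_{x\in X(k_3)}\sum_{\tau\in k}[\cV_{x,\tau}],$$
where $\cV_{x,\tau}\subset\pi_*\cL_x(o)$ is cut out by the local lattice in a fixed trivialization of $\cL_x$ at $o$. The terms with $x\in X(k)$ do not depend on $c$, because the $k$-linear automorphisms of $k_3$ that fix $1$ permute the forms $\Tr(c\,\cdot\,)$ transitively.

Let $x\notin X(k)$, and trivialize $\cL_x$ by $\varpi$. Let $x_i$ and $c_i$ be the conjugates of $x$ and $c$. The function $\varphi_i=(\wp'+\wp'(x_i))/(\wp-\wp(x_i))$ has simple poles at $x_i$ and $o$ and no others. It is $\varpi^{-1}+O(\varpi)$ at $o$, and $\varphi_i\,d\wp/2\wp'$ has residue $1$ at $x_i$. Hence
$$G=\tau+\sum c_i\varphi_i\in F$$
has the polar divisor $x_1+x_2+x_3$, with residues $c_i$. For a geometric point $m\neq o,x_i$, the sections of $\cO(x_i-m+o)$ are the multiples of $\varphi_i-\varphi_i(m)$. So $\Hom(\cL_m,\cV_{x,\tau})$ is one-dimensional if $G(m)=0$, and zero otherwise. The same holds for $m=o$, where the condition is $\tau=0$, and for $m=x_i$, where the space is zero as $c_i\neq0$.

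Thus $\cV_{x,\tau}$ lies in $\cC$ and has, geometrically, one indecomposable summand for each distinct zero of $G$. The divisor of its composition factors and the zero divisor of $G$ have degree $3$, the same support and the same sum $Nx$. So they are equal.

The coefficient of $\bh_1^m$ in $\fF_\rho$, in the basis of products of the $\bh_j$, is $\langle\fF_\rho,\be_m\rangle=1$. By Proposition \ref{restriction}, $E^*|_\cC$ is therefore $\psi=\iota_\chi(\bh_1)\iota_\rho(\bh_1)^2$ plus multiples of $\iota_\chi(\bh_1)\iota_\rho(\bh_2)$ and of $\rho\circ\det$. The sums over $\tau$ of the last two functions do not depend on $c$, because each $m\in X(k)$ is a zero of $G$ for exactly one $\tau$.

The sum of $\psi(\cV_{x,\tau})$ over $x\notin X(k)$ and $\tau$ is the sum of $\chi(m_1)\rho(m_2+m_3)$ over all $x\notin X(k)$ and $m_i\in X(k)$ such that $m_1+m_2+m_3=Nx$ and the function $G$ with zeros $m_i$ and poles $x_i$ has its residue at $x$ in $k^\times c$. Since $h$ is odd, we can write uniquely
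$$m_2=w+u',\qquad m_3=w-u',\qquad x=w+u,\qquad m_1=w+Nu$$
with $w,u'\in X(k)$. The summand becomes $\chi(Nu)$. Let $g\in\PGL_2(k)$ send $\wp(u')$ to $\infty$. Then $g\wp(\,\cdot-w)$ has the polar divisor $m_2+m_3$. By the residue theorem for $G$ and for its product with this function, the residue of $G$ at $x$ is orthogonal to $1$ and to $g\wp(u)\in k_3-k$. So it lies in $k^\times c$ if and only if $\phi(u,u')=s$. The sum is thus $hC_\chi(s)$.
\end{proof}

\begin{lemma}\label{nonconstant}
If $q$ exceeds an absolute constant, then $C_\chi$ is not constant on $S(k)$, for every $\chi$.
\end{lemma}

\begin{proof}
Fix a prime $\ell\nmid q$ and identify $\overline{\mathbb Q}_\ell$ with $\CC$. Let $\cL$ be the pullback to $A$, under $(u,u')\mapsto Nu$, of the rank one local system on $X$ with trace function $\chi$. Then $C_\chi$ is the trace function of $\cK=R\phi_!\cL$.

\emph{The vanishing cycles of $\cK$.} Let $B\subset\PP^1$ be the set of the four branch points of $\wp$. Over $\bar k$, we compactify $U\to S$ by the space $\bar U\subset\overline M_{0,8}$ of stable $8$-pointed rational curves whose first four points have a nondegenerate cross-ratio and whose last four points have the cross-ratio of $B$. This space is smooth, it is proper over $S$, and the boundary of $\overline M_{0,8}$ cuts out a divisor with normal crossings on it. Let $\cG$ be the extension by zero of $\wp_*\cL$ to $\bar U$. It is lisse on every stratum. It is also tame, since $\cL$ is lisse on the proper variety $A$, the covering $\wp$ has a $2$-group as its Galois group, and $q$ is odd. So $\cG$ is locally acyclic over $S$ along every stratum that is smooth over $S$ (\cite[XIII, 2.1.11]{SGA}).

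A stratum of $\overline M_{0,8}$ is a product of spaces $M_{0,j}$, one for each component of the curve. Each of the two cross-ratios is the cross-ratio of four special points on one component. If these two sets of special points differ, then moving a point that belongs only to the first set changes only the first cross-ratio, with nonzero derivative. The stratum of $\bar U$ is then smooth over $S$. If the two sets agree, we are at a point of $U$ whose four coordinates form the set $B$.

Such a point has one preimage in $Y$, which is a quadruple of distinct $2$-torsion points. There $\wp$ is a square in each local coordinate, and the cross-ratio has four nonzero partial derivatives. So $\phi$ has a nondegenerate quadratic singularity in four variables. The space of vanishing cycles is one-dimensional. If the point is rational, every lift of Frobenius acts on it by $\pm q^2\chi(Nu)$ (\cite[XV]{SGA}).

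Since $h$ is odd, the three points of order $2$ form one place of degree $3$. Hence there are exactly three rational critical points, namely the $(u,o)$ with $u$ of order $2$, and they satisfy $Nu=o$. Some $s_0\in S(k)$ lies below an odd number of them. Let $\sigma$ be a lift of the geometric Frobenius to a decomposition group at $s_0$, and let $\bar\eta$ be a geometric generic point. Then
\begin{equation}\label{jump}
\Tr(\sigma\mid\cK_{\bar\eta})-C_\chi(s_0)\quad\text{is an odd multiple of }q^2.
\end{equation}

\emph{The trace function.} The varieties and maps involved are defined by equations of bounded degree, and $\cL$ comes from a lisse rank one sheaf on a curve of genus $1$. By \cite[section 6 and Thm.\ 7.3]{SFFK}, the ranks, the numbers of singular points and the Swan conductors of the cohomology sheaves of $\cK$ are bounded by an absolute constant. Let $S'\subset S$ be the open set where they are lisse.

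Suppose that $C_\chi$ is a constant $C_0$. An irreducible constituent on $S'$ that is geometrically reducible is induced from a constant field extension, so it has trace $0$ on all elements of degree $1$ of the Weil group. The other constituents are pure (\cite{De}). We group them, together with the constant sheaf, by geometric isomorphism. For all $\sigma$ of degree $1$, this gives
$$\Tr(\sigma\mid\cK_{\bar\eta})-C_0=\sum_ja_j\Tr(\sigma\mid\cG_j)$$
with $a_j\in\CC$. The $\cG_j$ are geometrically irreducible, pairwise geometrically non-isomorphic and pure of weight $0$. The left side vanishes on the Frobenius elements of $S'(k)$. By Deligne's theorem (\cite{De}), the Gram matrix of the trace functions of the $\cG_j$ on $S'(k)$ is $q$ times the identity plus $O(q^{1/2})$. For large $q$ it is invertible, so all $a_j$ vanish. This contradicts \eqref{jump}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank3}]
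The $\hat\delta_\Lambda$ span an ideal $I'\subset I$ of $R$ that contains $P$. The strongly toroidal functions are the linear forms on $I/I'=\bigoplus I_\bm/I'_\bm$. We go through the types.

If all $m_\rho\leq1$, then $P$ is a nonzero constant by Theorem \ref{cusp} and Example \ref{ex3}. So $I'_\bm=R_\bm$. For all other types, Lemmas \ref{family} and \ref{nonconstant} show that $\Delta\in I'_\bm$. For the type $(\rho,\rho,\rho^{-2})$ with $\rho^3\neq1$, Example \ref{ex3} also gives $\Delta-h\in I'_\bm$. So again $I'_\bm=R_\bm$.

There remain the $h_3$ types $(\rho,\rho,\rho)$ with $\rho^3=1$. The curve $\Delta=0$ is reduced. It is parametrized by $z=(T,qT,q^{-1}T^{-2})$, which gives the eigenvalues of $\mir(\,\cdot\,,\rho T^{\deg})$. The coordinates of this point in the plane $\Omega_\bm$ are
$$\be_1=(1+q)T+q^{-1}T^{-2},\qquad\be_2=qT^2+(1+q)q^{-1}T^{-1}.$$
Their derivatives have no common zero. The only identified parameters are $\zeta$ and $\zeta/q$ with $\zeta^3=1$. The two tangent directions there are distinct; for $\zeta=1$ they are $(q+2,2q+1)$ and $(2q+1,q+2)$. Hence $R_\bm/(\Delta)$ is the ring
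$$\bar R=\{g\in\CC[T^{\pm1}]\mid g(\zeta)=g(\zeta/q)\text{ for }\zeta^3=1\},$$
which has codimension $3$ in $\CC[T^{\pm1}]$.

On this curve, $\Delta E^*$ is $\mir$ times a nonzero rational function of $T$ (cf.\ paragraph \ref{strings}). So the kernel of the map
$$I_\bm\longrightarrow\CC[T^{\pm1}],\qquad\hat\mu\longmapsto(1-T^3)(1-q^3T^3)\,\mir(\mu,\rho T^{\deg})$$
is $\Delta R_\bm\subset I'_\bm$. Thus $I_\bm/I'_\bm=J/J'$, where $J$ and $J'$ are the images of the two ideals. By Riemann--Roch, the residues of $\mir$ at $T=\zeta$ and at $T=\zeta/q$ are both nonzero multiples of $\rho\zeta^{\deg}\circ\det$. This gives three independent linear relations on $J$, so $J$ has codimension at least $3$. By \eqref{hecke}, the image $p$ of $P$ is a polynomial of degree $6$ with $p(0)\neq0$. The space $J'$ contains $p\bar R$, which has codimension $9$. For $\rho=1$, we conclude that $\dim J/J'\leq6$.

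Let $\rho\neq1$. Choose $x\in X(k_3)$ with $\eta=\rho(Nx)\neq1$. Since $\rho^3=1$, the place $v$ below $x$ has degree $3$, and it splits in $F_3$. Let $\Lambda$ be the maximal order outside $v$, and let $\Lambda_v$ consist of the $(t_1,t_2,t_3)\in\cO_v^3$ with $t_1\equiv t_2$ modulo $v$. Put $Q=q^3$ and $y=\eta T^3$. The local Tate integral gives, up to a nonzero constant,
$$e_\Lambda(T)=y^{-1}(1-y)^2\Bigl(\frac1{Q-1}+\frac{y^2}{(1-y)^2}\Bigr)=\frac{y^{-1}-2+Qy}{Q-1}.$$
So $e_\Lambda(\zeta)-e_\Lambda(\zeta/q)=\eta-\eta^{-1}\neq0$ for each of the three $\zeta$. Therefore $1$ and $e_\Lambda$ generate $\CC[T^{\pm1}]$ as an $\bar R$-module. Since $J'$ contains $p$ and $pe_\Lambda$, it has codimension at most $6$. We conclude that $\dim J/J'\leq3$.

Altogether $\dim I/I'\leq6+3(h_3-1)$, which is the number of forms in paragraph \ref{known}. It remains to see that these forms are linearly independent. The series in (b) with $j=0$ are nonzero by Lemma \ref{natural}. They and the characters in (a) have pairwise distinct eigenvalues. The zeros of $Z_3(T^3)$ have order at most $2$. A first derivative is not an eigenform, because the parametrization of $\Delta=0$ is an immersion. This completes the proof.
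\end{proof}

\begin{rem}\label{open}
The parity assumptions provide the tameness and the rational critical points in Lemma \ref{nonconstant}. We have no reason to think that the theorem fails without them. For arbitrary $n$ and $q\geq q_0(n)$, Theorems \ref{unitary} and \ref{finite} show that the strongly $F_n$-toroidal forms make up a finite-dimensional space, and that its only members in the unitary spectrum are those listed in paragraph \ref{known}. Outside the range of Theorem \ref{rank3}, we have not excluded further eigenforms or generalized eigenforms when $n\geq3$.
\end{rem}

\end{document}
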